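\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\dom}{\overline{D}}
\newcommand{\TEQ}{\mathit{TEQ}}
\newcommand{\BA}{\mathit{BA}}

\title{A Short Proof that Membership in the\\ Tournament Equilibrium Set is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tournament equilibrium set (TEQ) selects winners from a tournament by a recursion on sets of dominators. Brandt, Fischer, and Harrenstein showed that it is NP-hard to decide whether TEQ selects a given alternative. We give a short and self-contained proof of their theorem. The tournament in our reduction consists of the vertices and edges of the textbook graph of a 3CNF formula, together with one further alternative. Its analysis uses only the definition of TEQ and Schwartz's argument that TEQ is contained in the Banks set.
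\end{abstract}

\section{Introduction}

When alternatives are compared in pairs, for instance by majority vote, each of them may lose to some other. A tournament solution is a rule for naming winners all the same \citep[see, e.g.,][]{Laslier}. One of the most selective such rules is the tournament equilibrium set (TEQ) of \citet{Schwartz}, a refinement of the Banks set \citep{Banks}. Its recursive definition makes it difficult to evaluate even on tournaments built for the purpose.

\citet{Woeginger} proved that membership in the Banks set is NP-complete. NP-hardness for TEQ is due to \citet{BFH} \citep[see also][]{BFHM}, and \citet{Bachmeier} showed that it persists for seven voters. The original reduction interleaves triples of literals with auxiliary triples and separating nodes, and places a chain with one node per layer above them. A separate induction then shows that the head of this chain reaches every alternative in the TEQ relation. Recently, \citet{DT} proved the problem PSPACE-complete, by a reduction that combines three kinds of six-vertex clause gadgets with filters and quantifier gadgets. They also obtain NP-hardness for tournaments in which every nonempty subtournament has an alternative with at most two dominators. We have not seen their proof of this last result, and our comparison with their work concerns the main reduction only.

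We prove NP-hardness with a tournament that needs no auxiliary layers or separating nodes. It is a list of the edges and vertices of the usual graph of a formula, modified so that each triangle is cyclic and each vertex dominates its incident edges. The main observation is that the three edges of a triangle already force its three vertices into TEQ. Consequently, no alternative has to be shown to reach all others. Two ingredients are taken from earlier work. For unsatisfiable formulas we argue through the Banks set, with cyclic triples and alternatives that a transitive set must block, following the pattern of \citet{Woeginger} and \citet{BFH}. For satisfiable formulas we descend through nested sets of dominators, as \citet{BFH} do.

\section{Preliminaries}

A \emph{tournament} $T=(A,\succ)$ consists of a finite set $A$ of \emph{alternatives} and an asymmetric relation~$\succ$ that compares any two distinct alternatives. If $a\succ b$, then $a$ \emph{dominates} $b$. We identify each $X\subseteq A$ with the subtournament it induces, and write $\dom_X(a)=\set{b\in X\colon b\succ a}$ for the \emph{dominators} of $a$ in $X$.

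A set $Y\subseteq X$ is \emph{transitive} if $\succ$ has no cycle in $Y$. If such a set is nonempty, its \emph{top} is the member that dominates all other members. We call $Y$ \emph{undominated in $X$} if no alternative in $X$ dominates every member of $Y$.

\begin{definition}[Banks set]
The \emph{Banks set} $\BA(X)$ consists of the tops of the transitive subsets of $X$ that are undominated in $X$.
\end{definition}

This agrees with the usual definition by inclusion-maximal transitive sets. Such sets are undominated, and an undominated transitive set has the same top as each of its transitive supersets.

The \emph{top cycle} of a relation $\to$ on $X$ is the set of all $a\in X$ such that $b\to^*a$ implies $a\to^*b$, where $\to^*$ is the reflexive transitive closure. In other words, it is the union of the strongly connected components that no arc enters from outside.

\begin{definition}[Tournament equilibrium set]
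Let $\TEQ(\emptyset)=\emptyset$. For nonempty $X\subseteq A$, the set $\TEQ(X)$ is the top cycle of the relation $\to_X$ on $X$ given by
\[
  x\to_X y \quad\text{if and only if}\quad x\in\TEQ(\dom_X(y)).
\]
\end{definition}

The recursion terminates because $y\notin\dom_X(y)$. The top cycle of a relation on a nonempty finite set is nonempty and contains all predecessors of its members. Hence $\TEQ(X)\neq\emptyset$ whenever $X\neq\emptyset$, and
\begin{equation}\label{eq:ret}
  \TEQ(\dom_X(y))\subseteq\TEQ(X)\qquad\text{for all $y\in\TEQ(X)$.}
\end{equation}
The next proposition is Schwartz's inclusion of TEQ in the Banks set, stated so as to record where the transitive set lies. Neither it nor its corollary is new in substance.

\begin{proposition}[cf.\ \citealp{Schwartz}]\label{prop:chain}
Every $a\in\TEQ(X)$ is the top of a transitive set $Y\subseteq\TEQ(X)$ that is undominated in $X$. In particular, $\TEQ(X)\subseteq\BA(X)$.
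\end{proposition}

\begin{proof}
We use induction on $|X|$. If $a$ has no dominator in $X$, take $Y=\set{a}$. Otherwise $b\to_X a$ for some $b$. Since $a$ is in the top cycle, it then lies on a $\to_X$-cycle within $\TEQ(X)$. Let $y$ be its successor on this cycle, so that $y\in\TEQ(X)$ and $a\in\TEQ(\dom_X(y))$. By induction, $a$ is the top of a transitive set $Y'\subseteq\TEQ(\dom_X(y))$ that is undominated in $\dom_X(y)$. The set $Y=Y'\cup\set{y}$ is transitive with top $a$, and is contained in $\TEQ(X)$ by~\eqref{eq:ret}. An alternative in $X$ dominating all of $Y$ would lie in $\dom_X(y)$ and dominate all of $Y'$, so there is none.
\end{proof}

\begin{corollary}\label{cor:dom}
If $x\in X$ has a dominator in $X$, then it has one in $\TEQ(X)$.
\end{corollary}

\begin{proof}
If $x\in\TEQ(X)$, any member of $\TEQ(\dom_X(x))$ will do, by~\eqref{eq:ret}. Otherwise, take an undominated set $Y\subseteq\TEQ(X)$ from Proposition~\ref{prop:chain}. As $x$ neither belongs to $Y$ nor dominates all of it, some member of $Y$ dominates $x$.
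\end{proof}

\section{From Satisfiability to Membership in the Banks Set}

We reduce from $\mathit{3SAT}$. Let $\varphi$ be a conjunction of $m$ clauses with three literals each. We start from the graph used in the standard reduction to the independent set problem \citep[see, e.g.,][]{Karp,Papa}.

\begin{definition}[The graph $G_\varphi$]
For $1\le i\le m$, let $V_i$ consist of the three literal occurrences in the $i$th clause, and let $E_i$ consist of the three pairs in $V_i$. Let $E_{m+1}$ consist of all pairs of complementary literal occurrences in different clauses. The graph $G_\varphi$ has vertex set $V=V_1\cup\dots\cup V_m$ and edge set $E=E_1\cup\dots\cup E_{m+1}$.
\end{definition}

The formula is satisfiable if and only if one can choose a literal from each clause with no two of them complementary. Passing to the vertices that are not chosen, we find that \emph{$\varphi$ is satisfiable if and only if $G_\varphi$ has a vertex cover with exactly two vertices in each $V_i$}. Here a vertex cover is a set that contains an endpoint of every edge.

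\begin{definition}[The tournament $T_\varphi$]\label{def:T}
The set of alternatives of $T_\varphi$ is $A=E\cup\set{d}\cup V$, where $d$ is new. Arrange them in the blocks
\[
  E_1,\ \dots,\ E_m,\ E_{m+1},\ \set{d},\ V_m,\ \dots,\ V_1 .
\]
Each $E_i$ is ordered linearly in an arbitrary way, and each $V_i$ is made a three-cycle. Between different blocks the earlier alternative dominates the later one, except that every edge is dominated by its two endpoints.
\end{definition}

Thus the dominators of an edge are exactly the earlier edges and its endpoints. Figure~\ref{fig:T} shows an example.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=latex,
  v/.style={draw,circle,minimum size=1.8em,inner sep=0pt},
  e/.style={draw,rectangle,minimum size=1.7em,inner sep=2pt}]
  \node[e] (e12) at (0,3) {$pq$};
  \node[e] (e13) at (1.5,3) {$pr$};
  \node[e] (e23) at (3,3) {$qr$};
  \node[e] (e45) at (6,3) {$\bar rs$};
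  \node[e] (e46) at (7.5,3) {$\bar rt$};
  \node[e] (e56) at (9,3) {$st$};
  \node[e] (e34) at (4.5,2.1) {$r\bar r$};
  \node[v] (d) at (4.5,0.8) {$d$};
  \node[v] (v1) at (0,0) {$p$};
  \node[v] (v2) at (1.5,0) {$q$};
  \node[v] (v3) at (3,0) {$r$};
  \node[v] (v4) at (6,0) {$\bar r$};
  \node[v] (v5) at (7.5,0) {$s$};
  \node[v] (v6) at (9,0) {$t$};
  \foreach \x/\y in {1/2,1/3,2/3,4/5,4/6,5/6,3/4}{
    \draw[->] (v\x) -- (e\x\y);
    \draw[->] (v\y) -- (e\x\y);}
  \foreach \x/\y in {1/2,2/3,4/5,5/6}{\draw[->] (v\x) -- (v\y);}
  \draw[->] (v3) to[bend left=35] (v1);
  \draw[->] (v6) to[bend left=35] (v4);
  \node at (-0.9,3) {$E_1$};  \node at (9.9,3) {$E_2$};
  \node at (4.5,2.75) {$E_3$};
  \node at (-0.9,0) {$V_1$};  \node at (9.9,0) {$V_2$};
\end{tikzpicture}
\caption{The tournament $T_\varphi$ for $\varphi=(p\vee q\vee r)\wedge(\bar r\vee s\vee t)$. Arrows that are not drawn go from higher to lower alternatives, from left to right in the top row, and from $V_2$ to $V_1$.}
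\label{fig:T}
\end{figure}

\begin{lemma}\label{lem:banks}
If $d\in\BA(T_\varphi)$, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $K\cup\set{d}$, with $d\notin K$, be an undominated transitive set with top $d$. Then $K\subseteq V$, since $d$ dominates only vertices. An edge with no endpoint in $K$ would dominate all of $K\cup\set{d}$, so $K$ is a vertex cover. It therefore has at least two vertices in each triangle $V_i$. Being transitive, it does not contain all three.
\end{proof}

\section{A Short Hardness Proof for the Tournament Equilibrium Set}

It remains to show that $d\in\TEQ(T_\varphi)$ if $\varphi$ is satisfiable. The following lemma lets us do so one clause at a time.

\begin{lemma}\label{lem:step}
Let $1\le i\le m$, and let $B\subseteq A$ contain $V_i\cup E_i$ but no edge from $E_1\cup\dots\cup E_{i-1}$. Fix two distinct vertices of $V_i$, and let $B'$ be the set of alternatives in $B$ that dominate both. Then $\TEQ(B')\subseteq\TEQ(B)$.
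\end{lemma}

\begin{proof}
Name the vertices of $V_i$ as $u\succ v\succ w\succ u$, starting anywhere on the cycle. The only vertex of $V_i$ in $\dom_B(v)$ is $u$, and the only edge of $E_i$ in $\dom_B(v)$ is $\set{u,w}$. Hence $u$ is the only dominator of this edge in $\dom_B(v)$, and Corollary~\ref{cor:dom} gives
\begin{equation}\label{eq:pred}
  u\in\TEQ(\dom_B(v))\qquad\text{for all $u,v\in V_i$ with $u\succ v$.}
\end{equation}
The first edge of $E_i$ is dominated in $B$ by its endpoints and nothing else. By Corollary~\ref{cor:dom} again, $\TEQ(B)$ contains a vertex of $V_i$. Going backwards around the three-cycle with \eqref{eq:pred} and~\eqref{eq:ret}, we obtain $V_i\subseteq\TEQ(B)$.

Now let $u\succ v$ be the two fixed vertices and put $X=\dom_B(v)$, so that $B'=\dom_X(u)$. We have shown that $u\in\TEQ(X)$ and $v\in\TEQ(B)$. Two applications of~\eqref{eq:ret} yield $\TEQ(B')\subseteq\TEQ(X)\subseteq\TEQ(B)$.
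\end{proof}

\begin{theorem}[\citealp{BFH}]\label{thm:main}
Given a tournament $T$ and an alternative $d$, it is NP-hard to decide whether $d\in\TEQ(T)$.
\end{theorem}

\begin{proof}
The tournament $T_\varphi$ can be built from $\varphi$ in polynomial time. If $d\in\TEQ(T_\varphi)$, then $\varphi$ is satisfiable by Proposition~\ref{prop:chain} and Lemma~\ref{lem:banks}.

Conversely, let $\varphi$ be satisfiable, and let $K$ be a vertex cover with exactly two vertices in each $V_i$. Put $B_1=A$, and for $1\le i\le m$ let $B_{i+1}$ be the set of alternatives in $B_i$ that dominate both vertices of $K\cap V_i$. The set $B_i$ contains $V_i\cup E_i$, because these alternatives dominate all of $V_1\cup\dots\cup V_{i-1}$. It contains no edge from $E_j$ with $j<i$, because such an edge has an endpoint in $K\cap V_j$. Lemma~\ref{lem:step} therefore applies at every step, and
\[
  \TEQ(B_{m+1})\subseteq\TEQ(B_m)\subseteq\dots\subseteq\TEQ(B_1)=\TEQ(T_\varphi).
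\]
The set $B_{m+1}$ consists of the alternatives that dominate all of $K$. It contains $d$. It contains no edge, as $K$ is a vertex cover, and no vertex, as no member of $V_i$ dominates two members of $V_i$. Thus $B_{m+1}=\set{d}$, and $d\in\TEQ(B_{m+1})\subseteq\TEQ(T_\varphi)$.
\end{proof}

Like the original reduction, this one shows hardness for every tournament solution that lies between TEQ and the Banks set. It also recovers the two-dominator result of \citet{DT}. In a subtournament of $T_\varphi$ that contains an edge, the first edge has at most two dominators. In any other nonempty subtournament, an alternative from the earliest block present has at most one.

The number of alternatives in $T_\varphi$ is $6m+1+|E_{m+1}|$, which may be quadratic in $m$. For a reduction with linearly many alternatives, note that the argument applies to any graph whose vertex set is partitioned into triangles. Take three copies of a graph $H$ with $n$ vertices and $k$ edges, and join the three copies of each vertex into a triangle. A vertex cover with two vertices in each triangle exists if and only if $H$ is three-colorable, the omitted copy giving the color. The resulting tournament has $6n+3k+1$ alternatives.

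\end{document}
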